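\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\mainmatter

\title{On the failure of the algebraic Hanani--Tutte theorem on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\maketitle

\begin{abstract}
We prove that for every $g\ge 768$ there is a graph that does not embed in the orientable surface of genus $g$, although it can be drawn there so that the signed crossings of every two independent edges cancel. This answers a question of Fulek and Kyn\v{c}l. The same method shows that the strong Hanani--Tutte theorem fails already in genus $3$, and that the genus of a graph can exceed its $\Z_2$-genus by a factor arbitrarily close to $2$.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

All graphs below are finite and simple, and $M_g$ denotes the closed orientable surface of genus $g$. A \emph{drawing} of a graph on $M_g$ represents the vertices by distinct points and the edges by simple curves that pass through no vertex and that meet, away from their ends, in finitely many proper crossings. A drawing without crossings is an \emph{embedding}, and the \emph{genus} of a graph is the least $g$ for which it embeds in $M_g$. Edges with no common endpoint are called \emph{independent}.

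Orient the edges arbitrarily. The \emph{algebraic crossing number} of two edges $e$ and $e'$ is the number of times that $e'$ crosses $e$ from left to right, minus the number of times that it does so from right to left. A drawing is a \emph{$\Z$-embedding} if this number is zero for every two independent edges, and a \emph{$\Z_2$-embedding} if it is even for every two independent edges. The \emph{$\Z_2$-genus} of a graph is the least $g$ for which it has a $\Z_2$-embedding in $M_g$. Every embedding is a $\Z$-embedding, and every $\Z$-embedding is a $\Z_2$-embedding.

By the strong Hanani--Tutte theorem~\cite{Ch34,T70}, in the plane the same graphs admit drawings of the three kinds. A graph with a $\Z_2$-embedding is also known to be embeddable when the surface is the projective plane~\cite{CK*17,PSS09} or the torus~\cite{FPS21}. Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} conjectured that this is so on every $M_g$. Fulek and Kyn\v{c}l~\cite{FK19} refuted the conjecture for $g\ge4$, but they could not make the signed crossings in their example cancel. They asked whether the weaker, integer form of the theorem, which is the setting of Tutte's paper~\cite{T70}, survives.

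\begin{problem}[\cite{FK19}]
\label{prob:Z}
Does every graph with a $\Z$-embedding in $M_g$ embed in $M_g$?
\end{problem}

To our knowledge no counterexample was known on any surface. Our main result gives one on all but finitely many orientable surfaces.

\begin{theorem}
\label{thm:main}
For every $g\ge 768$ there is a graph that has a $\Z$-embedding in $M_g$ but no embedding in $M_g$.
\end{theorem}

The method also improves what is known modulo $2$. There the orientable surfaces left undecided by~\cite{FK19,FPS21} are $M_2$ and $M_3$, and we settle the latter.

\begin{theorem}
\label{thm:three}
For every $g\ge 3$ there is a graph that has a $\Z_2$-embedding in $M_g$ but no embedding in $M_g$.
\end{theorem}

Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} also asked how large the genus can be in terms of the $\Z_2$-genus; see~\cite{FK22}. Disjoint copies of the example in~\cite{FK19} separate the two by a factor of $5/4$, which is the best separation that we know of in the literature. We raise it to $2-o(1)$.

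\begin{theorem}
\label{thm:two}
For every positive multiple $g$ of $3$ there is a graph of $\Z_2$-genus at most $g$ and genus at least $2g-3$.
\end{theorem}

Our construction resembles a reduction that Ackerman, Keszegh and Vizer~\cite{AKV} used for bounding the size of planarly connected crossing graphs. They collapse connected crossing-free pieces of a drawing to single vertices, and use a coloring to ensure that the remaining crossings are between edges with a common endpoint. In the plane the Hanani--Tutte theorem then discards these crossings. Our graphs have one large crossing-free piece, and the edges leaving it are colored by their other endpoints. After the piece is collapsed, all that remains is a cyclic word of colors, and crossings within a color class cost nothing. We show that on a surface this freedom can save handles.

Two tools are borrowed. Using a large grid to fix a rotation, and then bounding the number of faces, is due to Fulek and Kyn\v{c}l~\cite{FK19}, who rely on a lemma of Geelen, Richter and Salazar~\cite{GRS04}. The passage from an alternating matrix of low rank to a drawing comes from~\cite{FK19b,SS13}; see Bikeev~\cite{Bi20} for the integer version. We prove both in the form that we need. The new ingredients are a linear substitute for faces, which we call balanced functions, and words that have more independent balanced functions than any embedding has faces.

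\paragraph{Outline.}
Section~\ref{sec:proof} sets up the method and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:three} and~\ref{thm:two} are proved in Section~\ref{sec:mod2}. In Section~\ref{sec:Discussion} we compare the constructions and list the cases that remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $w=w_1\ldots w_N$, $N\ge3$, be a cyclic word with $k$ distinct letters, each of which occurs at least twice. Positions are taken modulo $N$, and $I_v$ is the set of positions of the letter $v$. A \emph{corner} is a gap between two consecutive positions. We index a corner by the position that follows it, so position $j$ lies between the corners $j$ and $j+1$.

The graph $G(w)$ consists of a cylindrical grid and one more vertex for each letter. The grid has the vertices $(i,j)$ with $1\le i\le 2N$ and $j\in\Z_N$, and $(i,j)$ is joined to $(i,j+1)$ and, if $i<2N$, to $(i+1,j)$. We call $i$ the \emph{level} and $j$ the \emph{column} of $(i,j)$. For each position $j$, an edge $e_j$ joins the letter $w_j$ to $(1,j)$.

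A \emph{routing} of $w$ is a permutation $r$ of the positions whose cycles are exactly the sets $I_v$. In particular, $r(j)\ne j$ for every $j$. The \emph{tracks} of $r$ are the cycles of the permutation $j\mapsto r(j)+1$ of the corners. Thus a track goes from the corner before an occurrence of a letter to the corner after a \emph{different} occurrence of the same letter. Denote by $\tau(w)$ the largest number of tracks of a routing.

\begin{lemma}
\label{lem:lower}
The genus of $G(w)$ is at least $(N-k+1-\tau(w))/2$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $G=G(w)$. We may assume that $g\le (N-2)/2$, since otherwise the bound is trivial. Hence $3g+4\le 2N$. Embed $G$ in $M_g$. As $g$ is minimum, all faces are discs (see~\cite{MT01}). For $1\le t\le g+1$, let the $t$-th \emph{ring} consist of the $N$ quadrilaterals of the grid between levels $3t-1$ and $3t$.

We claim that in some ring all the quadrilaterals bound faces. Otherwise choose from each ring a quadrilateral $Q_t$ that does not. Then edges leave $Q_t$ on both of its sides. The cycles $Q_t$ are induced and pairwise disjoint, and no edge joins two of them. So these edges end in the graph $G'$ obtained by deleting the vertices of all the $Q_t$. The graph $G'$ is connected: the levels $3t-2$ and $3t+1$ are intact, they are joined along a column that misses $Q_t$, and every remaining vertex between them is adjacent to one of them. Every component of $M_g\setminus\bigcup_t Q_t$ contains a side of some $Q_t$, and therefore meets $G'$. Hence the $g+1$ disjoint simple closed curves $Q_t$ do not separate $M_g$, which is impossible.

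Take a ring all of whose quadrilaterals bound faces. A simple closed curve through these faces meets $G$ only in the midpoints of the $N$ edges between the two levels of the ring, and does so in the order of the columns. Cut the surface along this curve and cap the two boundary circles with discs. In the disc on the side of the smaller level put a new vertex $o$, and join it to the $N$ midpoints. Keep only $o$, the letters, and the $N$ paths that lead from $o$ along the columns and the edges $e_j$ to the letters. We obtain an embedding, in an orientable surface of genus at most $g$, of the connected multigraph that has one edge from $o$ to $w_j$ for each $j$. For a suitable orientation of the surface, the rotation at $o$ is $1,2,\ldots,N$.

The rotations at the letters form a routing $r$. A facial walk that leaves $o$ along edge $j$ returns along edge $r(j)$ and leaves again along edge $r(j)+1$. So the facial walks are the tracks of $r$, and Euler's formula gives $(k+1)-N+\tau(w)\ge 2-2g$.
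\qed
\end{proof}

We turn to the construction of drawings. Let $\Lambda$ be $\Z$ or $\Z_2$, and let $\mathbb F$ be $\Q$ or $\Z_2$, respectively. Let $x$ be a vector over $\Lambda$ whose coordinates sum to zero. If $\Lambda=\Z$, put $Q(x)=\frac12\sum_j x_j^2$. If $\Lambda=\Z_2$, let $Q(x)$ be half the number of ones in $x$, taken modulo $2$. In both cases $Q(x)\in\Lambda$ and
$$Q(x+y)=Q(x)+Q(y)+x\cdot y.$$
Let $W_v$ be the module of vectors in $\Lambda^{I_v}$ with sum zero. A \emph{local form} at $v$ is a bilinear form $\beta_v\colon W_v\times W_v\to\Lambda$ such that $\beta_v(x,x)=Q(x)$ for all $x\in W_v$. We extend it bilinearly to vectors over $\mathbb F$ with sum zero.

For a function $f$ from the corners to $\mathbb F$, let
$$p_v=(f(j))_{j\in I_v}\qquad\mbox{and}\qquad q_v=(f(j+1))_{j\in I_v}$$
be its values just before and just after the occurrences of $v$. Given a local form at every letter, call $f$ \emph{balanced} if, for every $v$, the vector $q_v-p_v$ has sum zero and
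\begin{equation}
\label{eq:balanced}
\beta_v(q_v-p_v,\,x)=-\,p_v\cdot x\qquad\mbox{for all } x\in W_v.
\end{equation}
The balanced functions form a vector space over $\mathbb F$. Its dimension plays the role that $\tau(w)$ has in Lemma~\ref{lem:lower}.

\begin{lemma}
\label{lem:upper}
Suppose that for some local forms over $\Lambda$ the space of balanced functions has dimension at least $d$. Then $G(w)$ has a $\Lambda$-embedding in $M_h$, where $h=\lfloor (N-k+1-d)/2\rfloor$.
\end{lemma}

\begin{proof}
Let $W=\bigoplus_v W_v\subseteq\Lambda^N$, a free module of rank $N-k$, and write $z_v$ for the component of $z\in W$ in $W_v$. Put $\partial f(j)=f(j+1)-f(j)$. Every $z\in W$ equals $\partial f$ for some $\Lambda$-valued $f$, which is unique up to an additive constant. Define
$$B_0(z,z')=\sum_j f(j)z'_j,\qquad B(z,z')=B_0(z,z')+\sum_v\beta_v(z_v,z'_v).$$
The constant does not matter, since $z'$ has sum zero. Over $\Z$ we have
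$$B_0(z,z)=\sum_j f(j)\bigl(f(j+1)-f(j)\bigr)=-Q(z).$$
The same identity follows over $\Z_2$ by lifting $f$ to an integer function with values $0$ and $1$. Since $Q(z)=\sum_vQ(z_v)$, the form $B$ is alternating.

If $f$ is balanced, then $\partial f$ has the components $q_v-p_v$, and~(\ref{eq:balanced}) gives $B(\partial f,z')=0$ for all $z'$. The kernel of $\partial$ consists of the constants. Therefore the rank of $B$ is at most $N-k-(d-1)$, and being even it is at most $2h$.

By the normal form of alternating forms, $W$ has a basis $a_1,b_1,\ldots,a_m,b_m,c_1,c_2,\ldots$ with $m\le h$, in which the only nonzero values of $B$ are $B(a_i,b_i)=-B(b_i,a_i)=d_i$. Let $\mu_1,\lambda_1,\ldots,\mu_h,\lambda_h$ be a symplectic basis of $H_1(M_h;\Lambda)$ for the intersection form $\langle\cdot,\cdot\rangle$. The linear map $\varphi$ that sends $a_i$ to $d_i\mu_i$, $b_i$ to $-\lambda_i$, and every $c_i$ to $0$ satisfies
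\begin{equation}
\label{eq:phi}
\langle\varphi(z),\varphi(z')\rangle=-B(z,z').
\end{equation}

Next we draw $G(w)$ on the sphere. Embed the grid in a disc whose boundary is level $1$. Take a smaller concentric disc $D$ inside the complementary disc, and join each $(1,j)$ by a radial segment to a point $P_j$ on the boundary of $D$. For each letter $v$ choose a position $j(v)\in I_v$ and place $v$ at $P_{j(v)}$. For $j\in I_v$, draw $e_j$ from $v$ along a chord of $D$ to $P_j$, and then along the radial segment. Only chords cross.

For $j\in I_v$ let $z^j\in W_v$ be the unit vector of $j$ minus the unit vector of $j(v)$. A function $f$ with $\partial f=z^j$ is the indicator of the corners on one side of the chord of $e_j$. Hence, for a suitable orientation of the sphere, the algebraic crossing number of two edges $e_j$ and $e_{j'}$ with $w_j\ne w_{j'}$ is $B_0(z^j,z^{j'})$ in $\Lambda$. This equals $B(z^j,z^{j'})$, because the two vectors belong to different letters.

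Now attach $h$ handles inside a small subdisc of $D$ that avoids the chords. For each $j\ne j(w_j)$, choose a closed curve in this part of the surface that represents $\varphi(z^j)$. Let $e_j$ make a detour that follows a path within $D$ to this curve, runs around it, and returns alongside the same path. Put everything in general position. The two passes along the path make cancelling crossings with every other edge. So the algebraic crossing number of $e_j$ and $e_{j'}$ changes by $\langle\varphi(z^j),\varphi(z^{j'})\rangle$. By~(\ref{eq:phi}), it becomes zero in $\Lambda$ whenever $w_j\ne w_{j'}$. The grid is still free of crossings.

It remains to make the edges simple. If $e_j$ crosses itself, follow it from $w_j$ to its first self-crossing, and push the other strand back along this initial segment and around $w_j$. This removes one self-crossing. The new crossings either come in cancelling pairs or are with edges at $w_j$, which are not independent of $e_j$. Repeating this step gives the required drawing.
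\qed
\end{proof}

It remains to find a word for which, over $\Z$, the dimension $d$ exceeds $\tau(w)$. Let $K=\Z_2\times\Z_2$ and $\Omega=K^4$. For $\kappa\in K$ and $1\le i\le4$, denote by $\kappa u_i$ the element of $\Omega$ with $\kappa$ in coordinate $i$ and $0$ elsewhere. Denote by $\kappa u'_i$ the element with $0$ in coordinate $i$ and $\kappa$ elsewhere. Define eight subgroups of order $4$ by
$$V_i=\{\kappa u_i \mid \kappa\in K\},\qquad V_{9-i}=\{\kappa u'_i \mid \kappa\in K\}\qquad(1\le i\le 4),$$
and eight linear operators on $\Q^\Omega$ by
$$(R_tf)(\xi)=\frac12\sum_{\eta\in\xi+V_t}f(\eta)\;-\;f(\xi)\qquad(1\le t\le 8).$$

\begin{lemma}
\label{lem:identity}
$R_8R_7\cdots R_1$ is the identity.
\end{lemma}

\begin{proof}
The characters of $\Omega$ take the values $\pm1$ and form a basis of $\Q^\Omega$. The operator $R_t$ fixes a character that is trivial on $V_t$, and negates every other character. Write a character as $(\chi_1,\ldots,\chi_4)$, where the $\chi_i$ lie in the dual group of $K$, written additively, and put $\sigma=\chi_1+\cdots+\chi_4$. It is trivial on $V_i$ exactly when $\chi_i=0$, and on $V_{9-i}$ exactly when $\chi_i=\sigma$. So we must show that
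$$|\{i \mid \chi_i=0\}|+|\{i \mid \chi_i=\sigma\}|$$
is even. This is clear if $\sigma=0$. Otherwise the expression counts the $\chi_i$ in the subgroup $\{0,\sigma\}$, which has index $2$. The sum of all four $\chi_i$ lies in this subgroup, so an even number of them lie outside it, and an even number lie inside.
\qed
\end{proof}

A \emph{round trip} is a sequence $\xi_0,\ldots,\xi_8$ in $\Omega$ such that $\xi_0=\xi_8=0$ and $\xi_t-\xi_{t-1}\in V_t$ for $1\le t\le8$.

\begin{lemma}
\label{lem:catch}
There are permutations $\gamma_1,\ldots,\gamma_8$ of $\Omega$ such that $\gamma_t$ acts on every coset of $V_t$ as a $3$-cycle with one fixed point, and every round trip satisfies $\xi_t=\gamma_t(\xi_{t-1})$ for some $t$.
\end{lemma}

\begin{proof}
Given two elements of a set of size $4$, equal or not, some $3$-cycle maps the first to the second. Thus we are free to prescribe one value of $\gamma_t$ on each coset of $V_t$. Say that a round trip is \emph{caught} if one of its steps agrees with a prescribed value.

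Every $x=(x_1,\ldots,x_4)\in\Omega$ can be written uniquely as $\sum_i y_iu'_i$, namely with
$$y_i=x_i+s,\qquad s=x_1+\cdots+x_4=y_1+\cdots+y_4.$$
A round trip is therefore determined by $x=\xi_4$, and for $0\le i\le4$ we have
$$\xi_i=\sum_{l\le i}x_lu_l,\qquad \xi_{8-i}=\sum_{l\le i}y_lu'_l.$$
Let $1\le i\le4$. All round trips with a given prefix $(x_1,\ldots,x_{i-1})$ start step $i$ at the same point, and different prefixes give different cosets of $V_i$. So for every such prefix we may choose one value of $x_i$ and catch all round trips with this prefix and this value. Likewise, all round trips with a given $(y_1,\ldots,y_{i-1})$ finish step $9-i$ at the same point, and different prefixes give different cosets of $V_{9-i}$. So for every such prefix we may also catch one value of $y_i$.

Fix three distinct elements $b_1,b_2,b_3\in K$. For $i=1,2,3$, and for all prefixes, catch $x_i=0$ and $y_i=b_i$. Consider the following bipartite graph. On one side are the triples $X=(x_1,x_2,x_3)$ with all $x_i\neq0$. On the other side are the triples $Y=(y_1,y_2,y_3)$ with all $y_i\ne b_i$. Join $X$ and $Y$ if $Y-X=(s,s,s)$ for some $s\in K$. The triple $X$ and the sum $s$ determine $x$, so the edges correspond to the round trips that are not yet caught.

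This graph is a disjoint union of complete bipartite graphs, one for each coset of $\{(s,s,s)\mid s\in K\}$ in $K^3$. For the coset of $(t_1,t_2,t_3)$ the two sides have the sizes
$$4-|\{t_1,t_2,t_3\}|\qquad\mbox{and}\qquad 4-|\{t_1+b_1,\,t_2+b_2,\,t_3+b_3\}|.$$
Both are at most $3$. Since the $b_i$ are distinct, if one of them is $3$ then the other is $1$. Hence every component with an edge is a star or a $4$-cycle. We can therefore assign every edge to one of its endpoints so that no vertex receives two edges. If a round trip is assigned to $X$, catch its value $x_4$ for the prefix $X$. If it is assigned to $Y$, catch its value $y_4$ for the prefix $Y$. Now all round trips are caught, and we complete the permutations arbitrarily.
\qed
\end{proof}

We use these permutations to define a \emph{system} of cyclic words. Its positions are the pairs $(t,\xi)$, where $\xi\in\Omega$ and $t\in\{1,\ldots,8\}$ is taken modulo $8$. The position $(t,\xi)$ is followed by $(t+1,\gamma_t(\xi))$, and it carries the letter $(t,\xi+V_t)$. There are $2048$ positions and $512$ letters, each occurring four times. The length of each word is a multiple of $8$, so the number $c$ of words is at most $256$. Corners, routings, tracks and balanced functions are defined as for a single word, with $j+1$ standing for the position that follows $j$.

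\begin{lemma}
\label{lem:tracks}
Every routing of this system has at most $255$ tracks.
\end{lemma}

\begin{proof}
A routing sends $(t,\xi)$ to some $(t,\xi')$ with $\xi'\in\xi+V_t$ and $\xi'\ne\xi$. So a track goes from the corner $(t,\xi)$ to a corner $(t+1,\eta)$ with $\eta\in\xi+V_t$ and $\eta\ne\gamma_t(\xi)$. In particular, every track contains at least one of the $256$ corners with $t=1$. If the track through $(1,0)$ contained only one of them, it would be a round trip that contradicts Lemma~\ref{lem:catch}.
\qed
\end{proof}

\begin{lemma}
\label{lem:forms}
There are local forms over $\Z$ for which the space of balanced functions of this system has dimension at least $256$.
\end{lemma}

\begin{proof}
Consider a letter $v=(t,A)$, where $A$ is a coset of $V_t$, and identify $I_v$ with $A$. For a vector $x$ indexed by $A$ put $(\Gamma x)(\xi)=x(\gamma_t(\xi))$. Then $\Gamma^3$ is the identity and $\Gamma^2=\Gamma^{\top}$. Define
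$$\beta_v(z,x)=\tfrac12\,(z-\Gamma z+\Gamma^2z)\cdot x.$$
Since $\Gamma x\cdot x=\Gamma^2x\cdot x$, we have $\beta_v(x,x)=Q(x)$.

We check that $\beta_v$ takes integer values on $W_v$. Let $z\in W_v$ and let $a$ be its coordinate at the fixed point of $\gamma_t$ in $A$. The vector $z+\Gamma z+\Gamma^2z$ equals $3a$ at the fixed point and $-a$ elsewhere. Hence all coordinates of $z-\Gamma z+\Gamma^2z$ have the same parity, and its product with any $x\in W_v$ is even. Thus $\beta_v$ is a local form.

Choose $f_1\in\Q^\Omega$ arbitrarily and put $f_{t+1}=R_tf_t$. By Lemma~\ref{lem:identity} we have $f_9=f_1$, so $f(t,\xi)=f_t(\xi)$ is a well-defined function on the corners. It suffices to show that $f$ is balanced. Write $p_v=m\mathbf 1+\bar p$, where $m\in\Q$ and $\bar p$ has sum zero. For $\xi\in A$ we have
$$q_v(\xi)=f_{t+1}(\gamma_t(\xi))=2m-p_v(\gamma_t(\xi))=m-(\Gamma\bar p)(\xi).$$
Hence $q_v-p_v=-(\bar p+\Gamma\bar p)$, which has sum zero. For $x\in W_v$ we get
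$$\beta_v(q_v-p_v,x)=-\tfrac12(\bar p+\Gamma^3\bar p)\cdot x=-\bar p\cdot x=-p_v\cdot x,$$
as required.
\qed
\end{proof}

We now merge the $c$ words into one. Cut two of them open at a corner each, obtaining linear words $P$ and $P'$, and replace them by the cyclic word $PvP'v$, where $v$ is a new letter. This splits each of the two corners into two halves. Every routing exchanges the two occurrences of $v$, so a track that enters the first half of a split corner continues to the second half of the same corner. The number of tracks is thus unchanged.

Give $v$ the local form $\beta_v(z,x)=\frac12z\cdot x$, which is integral because $W_v$ is generated by $(1,-1)$. Extend each balanced function by giving both halves of a split corner its old value. Then $p_v=(a,b)$ and $q_v=(b,a)$ for some $a,b$. For $x=(1,-1)$ both sides of~(\ref{eq:balanced}) equal $b-a$, so the function remains balanced.

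After $c-1$ such steps we have a single word $w$ with
$$N=2048+2(c-1),\qquad k=512+(c-1),\qquad N-k+1=1536+c.$$
By Lemmas~\ref{lem:upper} and~\ref{lem:forms}, the graph $G(w)$ has a $\Z$-embedding in $M_h$, where
$$h=\lfloor(1280+c)/2\rfloor\le768.$$
By Lemmas~\ref{lem:lower} and~\ref{lem:tracks}, its genus is at least $(1281+c)/2>h$.

Finally, let $g\ge768$ and add to $G(w)$ the disjoint union of $g-h$ copies of $K_5$. Embedding each copy on a handle of its own gives a $\Z$-embedding in $M_g$. The genus of a graph is the sum of the genera of its components~\cite{BHKY62}, so the new graph has genus larger than $g$. This completes the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:two}}
\label{sec:mod2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\Lambda=\Z_2$, and $|x|$ denotes the number of ones in a vector $x$. Here the local forms need not be written down, because their existence follows from a condition on weights.

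\begin{lemma}
\label{lem:weights}
Let $\mathcal R$ be a vector space of functions from the corners of $w$ to $\Z_2$. Suppose that for every $f\in\mathcal R$ and every letter $v$,
\begin{enumerate}
\item[(i)] $|p_v|\equiv|q_v| \pmod 4$, and
\item[(ii)] $p_v=q_v$ only if $p_v$ is a constant vector.
\end{enumerate}
Then there are local forms for which every $f\in\mathcal R$ is balanced.
\end{lemma}

\begin{proof}
Fix $v$ and drop it from the notation. By (i), the vectors $p+q$ with $f\in\mathcal R$ form a subspace $U$ of $W$. Define $\beta$ on $U\times W$ by $\beta(p+q,x)=p\cdot x$, as~(\ref{eq:balanced}) requires. This is well defined: by (ii), two functions with the same $p+q$ have vectors $p$ that differ by a constant vector, and $x$ has sum zero. If $p$ and $q$ have $m$ common ones, then by (i),
$$\beta(p+q,p+q)\equiv|p|-m\equiv\frac{|p|+|q|}{2}-m\equiv Q(p+q)\pmod 2.$$
Thus $\beta(z,z)=Q(z)$ on $U$, and hence $\beta(z,z')+\beta(z',z)=z\cdot z'$ on $U$.

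Extend a basis of $U$ to a basis $x_1,x_2,\ldots$ of $W$. Choose the values $\beta(x_i,x_j)$ with $x_i\notin U$ so that $\beta(x_i,x_i)=Q(x_i)$ and $\beta(x_i,x_j)+\beta(x_j,x_i)=x_i\cdot x_j$ for $j\ne i$. These two identities now hold for all basis vectors. Therefore $\beta(x,x)=Q(x)$ for every $x\in W$.
\qed
\end{proof}

For Theorem~\ref{thm:three} take the word
$$w=abcd\;\,abcd\;\,abc\;\,abc,$$
with $N=14$ and $k=4$. Every track passes through one of the four corners between an $a$ and a $b$, so $\tau(w)\le4$. By Lemma~\ref{lem:lower}, the genus of $G(w)$ is at least $7/2$, and hence at least $4$.

Number the four displayed blocks $0,1,2,3$. For $x,y,z\in\Z_2^4$ define a function on the corners as follows. In block $i$ it takes the value $x_i$ after $a$, the value $y_i$ after $b$, and the value $z_i$ after $c$. After the $d$ of block $0$ it takes the value $z_1$, and after the $d$ of block $1$ the value $z_0$. Put
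$$\theta(z_0,z_1,z_2,z_3)=(z_3,z_1,z_0,z_2).$$
Then the pairs $(p_v,q_v)$ at $a$, $b$ and $c$ are $(\theta z,x)$, $(x,y)$ and $(y,z)$, respectively. At $d$ the pair is $((z_0,z_1),(z_1,z_0))$, which satisfies (i) and (ii).

Let $\mathcal R$ consist of the functions for which $|x|$ is even, and $y+\theta x$ and $z+x$ are constant vectors. Its dimension is $3+1+1=5$. If $x$ is constant, then $p_v$ and $q_v$ are constant at $a$, $b$ and $c$, so their weights are $0$ or $4$. Otherwise $|x|=2$. At each of $a$, $b$ and $c$, one of $p_v,q_v$ is then $x$ or its complement, and the other is $\theta x$ or its complement. Both have weight $2$. They are different, since
$$\theta(1100)=0110,\qquad\theta(1010)=0011,\qquad\theta(1001)=1010,$$
so that $\theta$ fixes none of the three complementary pairs of vectors of weight $2$.

Thus Lemma~\ref{lem:weights} applies. By Lemma~\ref{lem:upper}, $G(w)$ has a $\Z_2$-embedding in the surface of genus $(14-4+1-5)/2=3$. Adding $g-3$ copies of $K_5$, as before, proves Theorem~\ref{thm:three}.

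\medskip

For Theorem~\ref{thm:two} let $k=2g/3$, an even number, and take
$$w=(1\,2\,\cdots\,k)^7,$$
with $N=7k$. Every track passes through one of the seven corners that follow the letter $1$. Hence $\tau(w)\le7$, and by Lemma~\ref{lem:lower} the genus of $G(w)$ is at least $3k-3=2g-3$.

We use the two cyclic simplex codes of length $7$. With indices modulo $7$, they are
$$C=\{x \mid x_{i+3}=x_{i+2}+x_i\mbox{ for all }i\},\qquad C'=\{x \mid x_{i+3}=x_{i+1}+x_i\mbox{ for all }i\}.$$
Their nonzero vectors are the seven cyclic shifts of $1110100$ and of $1110010$, respectively. So both codes have dimension $3$, all their weights are $0$ or $4$, and $C\cap C'=\{0\}$.

For a function on the corners, let $x^v\in\Z_2^7$ list its values after the seven occurrences of $v$. Let $\mathcal R$ consist of the functions for which there is an $\varepsilon\in\Z_2$ such that $x^v\in C+\varepsilon\mathbf 1$ for every odd $v$ and $x^v\in C'+\varepsilon\mathbf 1$ for every even $v$. Its dimension is $3k+1$.

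We have $q_v=x^v$ for all $v$ and $p_v=x^{v-1}$ for $v\ge 2$, while $p_1$ is a cyclic shift of $x^k$. Since $k$ is even, at every letter one of $p_v,q_v$ lies in $C+\varepsilon\mathbf 1$ and the other in $C'+\varepsilon\mathbf 1$. Both weights are then congruent to $3\varepsilon$ modulo $4$, and $p_v=q_v$ forces $p_v=\varepsilon\mathbf 1$. By Lemmas~\ref{lem:weights} and~\ref{lem:upper}, the $\Z_2$-genus of $G(w)$ is at most
$$\frac{7k-k+1-(3k+1)}{2}=\frac{3k}{2}=g,$$
which proves Theorem~\ref{thm:two}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The constructions of the last two sections succeed for different reasons. In Section~\ref{sec:mod2} a small set of corners meets every track, and yet the space of balanced functions has dimension larger than the size of this set. Over $\Z$ this cannot happen for those words. Indeed, putting $x=q_v-p_v$ in~(\ref{eq:balanced}) shows that $p_v$ and $q_v$ have the same Euclidean length, so a balanced function that vanishes before a letter also vanishes after it. The proof of Theorem~\ref{thm:main} exploits something else. A track may never enter and leave a letter at the same position, whereas the operators $R_t$ connect each incoming corner with all four outgoing ones.

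The gap in Theorem~\ref{thm:main} can be made proportional to the genus. The disjoint union of $m$ copies of the graph for $g=768$ has a $\Z$-embedding in $M_{768m}$, and its genus is at least $769m$.

We made no attempt to optimize the number $768$. The answer to Problem~\ref{prob:Z} is positive for $g\le1$, by the theorems for the plane and the torus, and the least $g$ for which it is negative remains unknown. Modulo $2$, the only orientable surface that is still undecided is $M_2$.

\medskip

We end with three questions. Does the strong Hanani--Tutte theorem hold on $M_2$? Is the factor $2$ in Theorem~\ref{thm:two} best possible? The last one is due to Fulek and Kyn\v{c}l~\cite{FK19}, and concerns exactly the drawings that arise in the argument of~\cite{AKV}: if a graph is drawn on a surface so that only edges with a common endpoint cross, must it embed in that surface? Our examples do not decide this, since in our drawings independent edges may cross, with cancelling signs.

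\begin{thebibliography}{10}

\bibitem{AKV}
Ackerman, E., Keszegh, B., Vizer, M.: On the size of planarly connected crossing graphs. arXiv:1509.02475 (2015)

\bibitem{BHKY62}
Battle, J., Harary, F., Kodama, Y., Youngs, J.W.T.: Additivity of the genus of a graph. Bull. Amer. Math. Soc. 68, 565--568 (1962)

\bibitem{Bi20}
Bikeev, A.I.: Criteria for integer and modulo 2 embeddability of graphs to surfaces. arXiv:2012.12070 (2020)

\bibitem{Ch34}
Chojnacki, C.: {\"U}ber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume. Fundamenta Mathematicae 23, 135--142 (1934)

\bibitem{CK*17}
Colin de Verdi\`ere, \'E., Kalu\v{z}a, V., Pat\'ak, P., Pat\'akov\'a, Z., Tancer, M.: A direct proof of the strong Hanani--Tutte theorem on the projective plane. J. Graph Algorithms Appl. 21(5), 939--981 (2017)

\bibitem{FK19}
Fulek, R., Kyn\v{c}l, J.: Counterexample to an extension of the Hanani--Tutte theorem on the surface of genus 4. Combinatorica 39(6), 1267--1279 (2019), arXiv:1709.00508

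\bibitem{FK19b}
Fulek, R., Kyn\v{c}l, J.: $\Z_2$-genus of graphs and minimum rank of partial symmetric matrices. In: 35th International Symposium on Computational Geometry, pp. 39:1--39:16 (2019), arXiv:1903.08637

\bibitem{FK22}
Fulek, R., Kyn\v{c}l, J.: The $\Z_2$-genus of Kuratowski minors. Discrete Comput. Geom. 68, 425--447 (2022)

\bibitem{FPS21}
Fulek, R., Pelsmajer, M.J., Schaefer, M.: Strong Hanani--Tutte for the torus. In: 37th International Symposium on Computational Geometry (2021)

\bibitem{GRS04}
Geelen, J.F., Richter, R.B., Salazar, G.: Embedding grids in surfaces. European J. Combin. 25(6), 785--792 (2004)

\bibitem{MT01}
Mohar, B., Thomassen, C.: Graphs on Surfaces. Johns Hopkins University Press (2001)

\bibitem{PSS09}
Pelsmajer, M.J., Schaefer, M., Stasi, D.: Strong Hanani--Tutte on the projective plane. SIAM J. Discrete Math. 23(3), 1317--1323 (2009)

\bibitem{SS13}
Schaefer, M., \v{S}tefankovi\v{c}, D.: Block additivity of $\Z_2$-embeddings. In: Graph Drawing, LNCS, vol. 8242, pp. 185--195. Springer (2013)

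\bibitem{T70}
Tutte, W.T.: Toward a theory of crossing numbers. Journal of Combinatorial Theory 8(1), 45--53 (1970)

\end{thebibliography}

\end{document}
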